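\documentclass[11pt, a4paper]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper, total={16.5cm, 23.2cm}]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Brauer-Thrall approach to linear maximal green sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
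We consider the representations of an acyclic quiver which are stable for a given central charge.
We prove that if there are finitely many of them in each dimension, then their dimension is bounded by a constant depending only on the quiver.
In particular, every acyclic quiver has only finitely many linear maximal green sequences.
\end{abstract}

\section{Introduction}

Stability conditions tie the representation theory of quivers to Donaldson-Thomas theory and to the study of BPS states in physics.
A central charge selects a set of stable representations, and this set changes when the central charge crosses a wall.
The best understood situation is that of a \emph{finite chamber}, where there are only finitely many stable representations.
Finite chambers give complete BPS spectra \cite{ACCERV}, and any two of them give an identity between finite products of quantum dilogarithms \cite{Keller}.

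Keller \cite{Keller} introduced maximal green sequences as a combinatorial counterpart of finite chambers.
If a central charge has finitely many stable representations and their phases are distinct, then their dimension vectors, ordered by phase, are the $c$-vectors along a maximal green sequence \cite{Keller, Igusa, BST}.
The sequences obtained in this way are called \emph{linear}.
Not every maximal green sequence is linear, see \cite{Igusa, LQ}.

Br\"ustle, Dupont and P\'erotin \cite{BDP} proved that an acyclic quiver has finitely many maximal green sequences if it is Dynkin, Euclidean or has at most three vertices.
They left open the case of wild quivers with at least four vertices.
Finiteness was later extended to the mutation classes of Euclidean quivers \cite{BHIT} and to domestic string algebras \cite{GS}.
For the sequences that come from central charges, the problem reads as follows.

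\begin{question}\label{q:chambers}
Does every acyclic quiver have only finitely many linear maximal green sequences?
\end{question}

A wild quiver has infinitely many exceptional representations, and its walls can be dense in open sets.
So it is not clear even when a single chamber is finite.
The obvious obstruction is a stable representation with self-extensions, since it moves in a family.

\begin{question}\label{q:family}
If a central charge has infinitely many stable representations, does it have infinitely many of the same dimension?
\end{question}

We answer both questions in the affirmative. Throughout, $K$ is an algebraically closed field.

\begin{theorem}\label{thm:main}
For every finite acyclic quiver $Q$ there is an integer $N_Q$ with the following property.
If a central charge has only finitely many stable $KQ$-modules in each dimension, then all its stable modules have dimension at most $N_Q$.
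\end{theorem}

The modules in the theorem are exceptional, so they are determined by their dimension vectors. This gives the following consequence.

\begin{corollary}\label{cor:main}
Let $Q$ be a finite acyclic quiver.
\begin{enumerate}
\item A central charge has either finitely many stable modules, or infinitely many of the same dimension.
\item Only finitely many finite sets occur as the set of stable modules of a central charge. In particular, $Q$ has only finitely many linear maximal green sequences.
\end{enumerate}
\end{corollary}

We stress two limitations.
Our proof uses linearity in an essential way, so it does not decide the question of \cite{BDP} for non-linear sequences.
It also gives no explicit value for $N_Q$.

Question~\ref{q:family} resembles the second Brauer-Thrall conjecture for bricks, which is stated in \cite{ST}.
In that conjecture, and in the recent work of Mousavand and Paquette \cite{MP} on its stable version, one is free to choose the stability condition, and for path algebras the answer is classical.
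Here the central charge is prescribed.
The closest work on prescribed central charges goes in the opposite direction:
\cite{DHKK} constructs central charges on wild quivers whose phases are dense in an arc, and \cite{Engenhorst} obtains infinitely many stable modules from one with self-extensions, under an additional hypothesis.
\medskip

Our starting point is the proof of the first Brauer-Thrall conjecture for bricks by Schroll and Treffinger \cite{ST}.
They use the pairing between $g$-vectors and dimension vectors to realise $c$-vectors by bricks, so that infinitely many $c$-vectors force bricks of unbounded dimension.
In the same way, infinitely many linear maximal green sequences force stable bricks of unbounded dimension.
We normalise the weights for which these bricks are stable, pass to a limit, and apply the same pairing to the limit.
If the limit splits off the $g$-vector of an indecomposable $\tau$-rigid pair, we conclude by induction.
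Otherwise we show that it comes from the null root of a Euclidean quiver, which yields a family of stable modules.
The argument also locates the limit points of phases, and this is our second result.

\begin{theorem}\label{thm:phases}
Let $Q$ be a finite acyclic quiver and let $Z$ be a central charge such that $\dim\Ext^1(B,B)\leq 1$ for all $Z$-stable modules $B$.
Then every limit point of the phases of $Z$-stable modules is the phase of infinitely many $Z$-stable modules of the same dimension.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Setting}
Let $Q$ be an acyclic quiver with $n$ vertices. Modules are finite dimensional representations of $Q$ over $K$, counted up to isomorphism.
We write $[M]\in\R^n$ for the dimension vector of $M$, and often omit the brackets inside linear and bilinear forms.
We put $|a|=\sum_i|a_i|$, so that $|M|=\dim M$.
The Euler form satisfies
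\begin{equation}\label{eq:pairing}
\eu{M}{N}=\dim\Hom(M,N)-\dim\Ext^1(M,N)=\dim\Hom(M,N)-\dim\Hom(N,\tau M).
\end{equation}
Thus $\eu{M}{-}$ is the $g$-vector of $M$, and \eqref{eq:pairing} is the pairing used in \cite{ST}.
We put $q(a)=\eu{a}{a}$ and $(a,b)=\eu{a}{b}+\eu{b}{a}$.
The Coxeter transformation $\Phi$ is defined by $\eu{a}{b}=-\eu{b}{\Phi a}$. It preserves the Euler form, and $[\tau M]=\Phi[M]$ if $M$ has no projective summand.

A \emph{weight} is a linear form $x$ on $\R^n$. It equals $\eu{y}{-}$ for a unique $y\in\R^n$.
A module $M$ is \emph{$x$-semistable} if $x(M)=0$ and $x(L)\leq0$ for all submodules $L$.
These modules form an abelian length category, whose simple objects are the \emph{$x$-stable} modules.
We denote by $\T_x$ the class of modules all of whose non-zero quotients have positive weight, and by $\F_x$ the class of modules all of whose non-zero submodules have negative weight.
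Replacing the strict inequalities by weak ones defines $\overline{\T}_x$ and $\overline{\F}_x$.
Both $(\T_x,\overline{\F}_x)$ and $(\overline{\T}_x,\F_x)$ are torsion pairs.

The $x$-stable modules of dimension vector $d$ are bricks and form an open subset of the representation space.
If it is non-empty, then either $q(d)=1$ and it consists of one exceptional module, or $q(d)\leq0$ and it contains infinitely many modules.

A \emph{central charge} is a map $Z=-\theta+iv$, where $\theta$ and $v$ are weights and $v$ is positive on non-zero modules.
We think of it as the line of weights
\[x_t=\theta+tv=\eu{y_t}{-},\qquad t\in\R,\]
and we keep this notation when $v$ is only non-negative.
The \emph{slope} of $M\neq0$ is the number $\mu(M)$ with $x_{\mu(M)}(M)=0$. The phase of $M$ is a decreasing function of its slope.
We say that $M$ is \emph{$Z$-stable} if it is $x_{\mu(M)}$-stable.
Every module has a filtration $0=M_0\subset\dots\subset M_l=M$ whose factors are $Z$-stable of weakly increasing slope. We call it a \emph{$Z$-filtration}.
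Finally, we call $Z$ \emph{real} if all $Z$-stable modules are exceptional. This is equivalent to the hypothesis of Theorem~\ref{thm:main}.

\subsection{General representations}
A module $M$ is \emph{general} if every module of dimension vector $[M]$ has a submodule of dimension vector $[L]$, for each submodule $L$ of $M$.
This holds on a dense open subset of the representation space.
Let $\ext(a,b)$ be the minimal dimension of $\Ext^1(M,N)$ with $[M]=a$ and $[N]=b$.
We use the following results of Schofield \cite[Theorems 3.3 and 5.4]{Schofield92}, which hold in every characteristic by \cite{CB96}.
If $M$ and $N$ are general, then $\eu{L}{M/L}\geq0$ for all $L\subset M$, and
\begin{equation}\label{eq:schofield}
\ext([M],[N])=\max_{L\subset M}\bigl(-\eu{L}{N}\bigr)=\max_{L\subset N}\bigl(-\eu{M}{N/L}\bigr).
\end{equation}
By \eqref{eq:schofield}, $\ext$ is homogeneous and Lipschitz in each variable. It therefore extends to a locally Lipschitz function on $\R^n_{\geq0}\times\R^n_{\geq0}$.
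Note that $q(a)\geq-\ext(a,a)$.

\begin{lemma}\label{lem:piece}
There is a constant $C$, depending only on $Q$, such that for every general module $M$ and all submodules $L\subset L'$ with $q(L'/L)\geq0$ we have
\[\eu{L'}{M}\geq-C\,|L|\,|L'|\qquad\text{and}\qquad\eu{M}{M/L}\geq-C\,|M/L'|\,|M/L|.\]
\end{lemma}

\begin{proof}
Since $M$ is general, $\eu{L'}{M}\geq q(L')=q(L'/L)+(L'/L,L)+q(L)$. This gives the first inequality. The second is dual.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $Z$ be a central charge with $q(B)\geq0$ for all $Z$-stable modules $B$. If $y_t\geq0$, then $\ext(y_t,y_t)=0$.
\end{lemma}

\begin{proof}
Suppose not, and take general modules $M^k$ with $[M^k]/k\to y_t$.
By \eqref{eq:schofield} there is $c>0$ such that, for large $k$, the module $M=M^k$ has a quotient of $x_t$-weight at most $-ck$.
Fix a $Z$-filtration $(M_i)$ of $M$.
The least weight of a quotient of $M$ is the sum of the numbers $(t-\mu(B))v(B)$ over the factors $B$ of slope greater than $t$.
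Hence there are $\varepsilon,c'>0$, independent of $k$, such that the factors of slope greater than $t+\varepsilon$ have total dimension at least $c'k$.

Let $0<\kappa<c'$ and let $G=M/M_i$ with $i$ maximal such that $|G|\geq\kappa k$.
All factors of $G$ have slope greater than $t+\varepsilon$, so $x_t(G)\leq-\varepsilon v(G)$.
On the other hand, Lemma~\ref{lem:piece} gives $\eu{M}{G}\geq-C\kappa k|G|$, and so $x_t(G)\geq-(C\kappa+o(1))|G|$.
Since $v$ is positive, this is impossible for small $\kappa$.
\end{proof}

We also need an elementary fact going back to Flanders \cite{Flanders}.
If $\varphi\in\Hom(M,N)$ has maximal rank $r$, then every $\psi\in\Hom(M,N)$ maps the kernel of $\varphi$ into the image of $\varphi$. Therefore
\begin{equation}\label{eq:rank}
\dim\Hom(M,N)\leq r\,(|M|+|N|).
\end{equation}

\subsection{$\tau$-tilting reduction}
The next definition describes the neighbourhoods of $g$-vectors that Asai \cite{Asai} attached to the reduction of Jasso \cite{Jasso}.

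\begin{definition}
Consider the pairs $(U,V)$ in which either $U$ is exceptional and $V=\tau U$, or $U=0$ and $V$ is indecomposable injective.
Such a pair \emph{reduces} the weight $x$ if $U\in\T_x$ and $V\in\F_x$.
A weight is \emph{reducible} if some pair reduces it.
\end{definition}

The set of weights reduced by a given pair is open.
To the pair we associate the category $\W$ of modules $M$ with $\Hom(U,M)=0=\Hom(M,V)$.
It is closed under kernels, cokernels and extensions, and it is equivalent to the module category of an acyclic quiver with $n-1$ vertices \cite{GL, Schofield91}.

\begin{lemma}\label{lem:reduction}
Let $Z$ be a central charge and suppose that $(U,V)$ reduces $x_s$ for some $s$.
Then every $x_s$-semistable module lies in $\W$.
Moreover, an object of $\W$ is stable for the restriction of $Z$ to $\W$ if and only if it is $Z$-stable.
\end{lemma}

\begin{proof}
The first claim holds because semistable modules lie in $\overline{\T}_{x_s}\cap\overline{\F}_{x_s}$.
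Let $R$ be stable in $\W$, and let $B\subset R$ be the first term of a $Z$-filtration, so that $\mu(B)\leq\mu(R)$.
If $\mu(B)\leq s$, then $B\in\overline{\T}_{x_s}$ and $\Hom(B,V)=0$. As $B\subset R$, also $\Hom(U,B)=0$, so $B\in\W$.
If $\mu(B)>s$, then $R/B\in\F_{x_s}$, and dually $R/B\in\W$. Again $B\in\W$.
Since $R$ is stable in $\W$, we get $B=R$. The converse is clear.
\end{proof}

\begin{lemma}\label{lem:irreducible}
If the weight $\theta=\eu{w}{-}$ is not reducible, then $w\geq0$ and $q(w)\leq0$.
\end{lemma}

\begin{proof}
We have $w_i=\theta(I_i)$, where $I_i$ is the indecomposable injective at $i$.
If $w_i<0$, then $I_i$ has a non-zero quotient in $\F_\theta$. This quotient is injective, so $\theta$ is reducible. Hence $w\geq0$.

Choose dimension vectors $m_k$ with $m_k/k\to w$.
By Kac's canonical decomposition \cite{Kac}, there is a module $M^k=\bigoplus_iX_i$ of dimension vector $m_k$ such that the $X_i$ are bricks and $\Ext^1(X_i,X_j)=0$ for $i\neq j$.
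Let $\alpha$ and $\beta$ be the roots given by two summands $X$ and $Y$, possibly equal.
\begin{itemize}
\item If both roots are imaginary, then $(\alpha,\beta)\leq0$. Indeed, the Weyl group moves $\alpha$ into the fundamental domain and keeps $\beta$ positive.
\item If $\alpha$ is real and $\beta$ is imaginary, then $\beta-(\alpha,\beta)\alpha$ is positive, so $(\alpha,\beta)\leq|\beta|/|\alpha|$.
\item If both are real and $|\alpha|\leq|\beta|$, then $(\alpha,\beta)\leq2|\beta|/|\alpha|$. This is clear if $\alpha=\beta$ or $(\alpha,\beta)\leq1$.
Otherwise $X$ and $Y$ form an exceptional pair in some order \cite{HR}. They generate a subcategory equivalent to the modules over a quiver with two vertices \cite{CB93}, in which $X\oplus Y$ is tilting.
This quiver has $h=(\alpha,\beta)$ arrows, and $X$ and $Y$ are neighbours in its preprojective or preinjective component. Hence $|\beta|\geq(h-1)|\alpha|$.
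\end{itemize}
Summing over all pairs, we obtain
\[q(M^k)\leq2\,|M^k|\sum_{X_i\text{ exceptional}}\frac1{|X_i|}.\]
The summands of dimension greater than $d$ contribute at most $2|M^k|^2/d^2$ to the right hand side.
Suppose that $q(w)>0$ and take $d$ large.
There are finitely many exceptional modules of dimension at most $d$. So one of them, say $U$, occurs at least $ck$ times in $M^k$ for infinitely many $k$, where $c>0$.
For these $k$ we have $\Hom(U,\tau M^k)=0=\Hom(M^k,\tau U)$.
By \eqref{eq:pairing}, $\eu{M^k}{Y}\geq ck$ for every non-zero quotient $Y$ of $U$, and $\eu{M^k}{Y}\leq-ck$ for every non-zero submodule $Y$ of $\tau U$.
Thus $(U,\tau U)$ reduces $\theta$, a contradiction.
\end{proof}

\subsection{Real vectors associated to modules}
We now study weights that are not reducible, using a limit version of semistability.
The extreme rays of the following cone play the part of the stable factors in the stable decomposition of Derksen and Weyman \cite{DW}.

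\begin{definition}
For a weight $\theta$, let $\D_\theta$ be the set of $a\in\R^n_{\geq0}$ with $\theta(a)=0$ such that for every $\varepsilon>0$ there are a module $A$ and a number $N>0$ with
\[|[A]-Na|\leq\varepsilon N\qquad\text{and}\qquad\theta(L)\leq\varepsilon N\ \text{ for all }L\subset A.\]
\end{definition}

Taking direct sums shows that any sufficiently large $N$ can be used, and that $\D_\theta$ is a closed convex cone.
Suppose that $(A_k,N_k)$ are as in the definition with $\varepsilon\to0$, and that $L_k\subset A_k$ are submodules with $[L_k]/N_k\to b$.
Then $\theta(b)\leq0$, and if $\theta(b)=0$, then both $b$ and $a-b$ lie in $\D_\theta$. We use this without further comment.

\begin{proposition}\label{prop:euclid}
Let $Q$ be connected, let $w$ be a strictly positive vector with $q(w)=0$, and put $\theta=\eu{w}{-}$.
Let $v$ be a non-negative weight which is positive on $\D_\theta\setminus\{0\}$.
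Suppose that there is $\eta>0$ such that, for $|t|\leq\eta$, we have $y_t\geq0$, $\ext(y_t,y_t)=0$ and $q(B)\geq0$ for all $x_t$-stable modules $B$.
Then $Q$ is Euclidean and there are infinitely many $\theta$-stable modules of the same dimension.
\end{proposition}

\begin{proof}
Write $y_t=w+tu$, where $v=\eu{u}{-}$.
For $|t|\leq\eta$ we have $0\leq q(y_t)=t(w,u)+t^2q(u)$.
Since $t$ takes both signs, $(w,u)=0$. As $(w,u)=v(w)-v(\Phi w)$, we get
\begin{equation}\label{eq:tangent}
v(\Phi w)=v(w)\qquad\text{and}\qquad q(y_t)=O(t^2).
\end{equation}

Let $a\in\D_\theta$. We let $t=1/k$ tend to zero, and suppress the index $k$.
For each $k$ choose a large number $N$, a general module $M$ and a module $A$ such that
\[|[M]-Ny_t|\leq t^2N,\qquad|[A]-Na|\leq t^2N,\qquad\theta(L)\leq t^2N\ \text{ for all }L\subset A.\]
By the \emph{limit} of a sequence of modules $X$ we mean the limit of $[X]/N$, passing to a subsequence when necessary.
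We have $\ext([M],[M])=O(t^2N^2)$, and $x_t(M)=O(t^2N)$ by \eqref{eq:tangent}.
So \eqref{eq:schofield} gives, uniformly for all submodules $L\subset M$,
\begin{equation}\label{eq:subs}
\theta(L)\leq x_t(L)\leq O(t^2N)\qquad\text{and}\qquad\eu{L}{M}\geq-O(t^2N^2).
\end{equation}
In particular $w\in\D_\theta$, and so $v(w)>0$.

\smallskip
\emph{Step 1: $\dim\Hom(A,M)=o(N^2)$.}
Let $I$ be the image of a map $A\to M$ of maximal rank.
As a quotient of $A$ it satisfies $\theta(I)\geq-O(t^2N)$.
Together with \eqref{eq:subs} this gives $\theta(I)=O(t^2N)$ and $v(I)=O(tN)$.
Every limit of $I$ therefore lies in $\D_\theta$ and is annihilated by $v$, so it is zero. Now apply \eqref{eq:rank}.

It follows that $\eu{a}{w}\leq0$ for all $a\in\D_\theta$. Combining this with \eqref{eq:subs}, we see that
\begin{equation}\label{eq:null}
\eu{b}{w}=0\quad\text{whenever $b$ is a limit of submodules of $M$ and $\theta(b)=0$.}
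\end{equation}

\smallskip
\emph{Step 2: $\eu{a}{w}=0$ for all $a\in\D_\theta$.}
Suppose not. Then there is a vector $a$ on an extreme ray of $\D_\theta$ with $\eu{a}{w}<0$.
Fix a small $\lambda>0$, and choose $M$ and $A$ as above for the vector $\lambda a$.
Let $E$ be a general module of dimension vector $[M]+[A]$.
The dimension vector of any submodule of $E$ occurs for a submodule of $M\oplus A$.
It is therefore the sum of those of a submodule of $M$ and a submodule of $A$.
In particular, all submodules of $E$ have $\theta$-weight at most $o(N)$.

Let $E(s)$ be the largest submodule of $E$ on which $x_s$ attains its maximum. Then $E(s)\in\overline{\T}_{x_s}$ and $E/E(s)\in\F_{x_s}$.
The submodule $E(s)$ increases with $s$, and the jump at $s$ is $x_s$-semistable.
So there is a chain $E(-\eta)=E_0\subset\dots\subset E_l=E(\eta)$ such that $E_i/E_{i-1}$ is $x_{s_i}$-stable, with $-\eta<s_1\leq\dots\leq s_l\leq\eta$.
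We have $0\leq\eta v(E_0)\leq\theta(E_0)\leq o(N)$. Hence every limit of $E_0$ lies in $\D_\theta$ and is annihilated by $v$, and $|E_0|=o(N)$.
In the same way $|E/E_l|=o(N)$.

Let $F=E_i$ be the first term with $|F|\geq\lambda^2N$, and let $f$ be its limit.
Lemma~\ref{lem:piece}, applied to $E_{i-1}\subset E_i$, gives
\begin{equation}\label{eq:first}
\eu{f}{w+\lambda a}\geq-C\lambda^2|f|.
\end{equation}
Define $r$ by $x_r(E)=0$. Since $\theta(M)=-tv(M)+O(t^2N)$ and $\theta(A)=O(t^2N)$, we have
\[r=\gamma t+o(t),\qquad\text{where}\quad\gamma=\frac{v(w)}{v(w)+\lambda v(a)}.\]
If $s_i\leq r$, then $x_r(F)\geq0$. If $s_i>r$, then $x_r(E/F)\leq0$, and again $x_r(F)\geq0$.
Write $[F]=[L]+[L']$ with $L\subset M$ and $L'\subset A$, and let $b$ and $b'$ be their limits. By \eqref{eq:subs},
\begin{equation}\label{eq:slope}
0\leq x_r(F)\leq O(t^2N)-(t-r)v(L)+rv(L').
\end{equation}
From $x_r(F)\geq0$ we also get $\theta(b)+\theta(b')\geq0$, so $\theta(b)=\theta(b')=0$.
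Thus $b$, $b'$ and $\lambda a-b'$ lie in $\D_\theta$, and by extremality $b'=\alpha\lambda a$ for some $\alpha\geq0$.
Dividing \eqref{eq:slope} by $tN$ gives $(1-\gamma)v(b)\leq\gamma v(b')$, that is, $v(b)\leq\alpha v(w)$.
As $v$ is positive on $\D_\theta\setminus\{0\}$, there is a constant $C'$, independent of $\lambda$, with $|f|\leq C'\alpha$. In particular $\alpha>0$.

We claim that $\eu{b}{a}\leq0$.
Otherwise, by \eqref{eq:rank}, there are maps $L\to A$ whose images have a non-zero limit $c$.
These images are quotients of $L$ and submodules of $A$, so $\theta(c)=0$. By extremality, $c$ is a positive multiple of $a$.
The kernels have limit $b-c$. Applying \eqref{eq:null} to $b$ and to $b-c$ gives $\eu{c}{w}=0$, against the choice of $a$.

We now expand \eqref{eq:first}, using $f=b+\alpha\lambda a$, the claim and $\eu{b}{w}=0$. We obtain
\[\alpha\lambda\eu{a}{w}+\alpha\lambda^2q(a)\geq-CC'\alpha\lambda^2.\]
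Dividing by $\alpha\lambda$ and letting $\lambda\to0$ gives $\eu{a}{w}\geq0$, a contradiction.

\smallskip
\emph{Step 3: $\Phi\D_\theta\subset\D_\theta$.}
Let $a\in\D_\theta$ and choose $M$ and $A$ as above.
Since $w$ is strictly positive, Step~1 shows that the projective summands of $A$ have total dimension $o(N)$. So $\tau A$ has limit $\Phi a$.
By Steps~1 and~2, $\Ext^1(A,M)$ has dimension $o(N^2)$.
Hence $\eu{M}{L}\leq\dim\Hom(M,\tau A)=o(N^2)$ for all $L\subset\tau A$, which means that $\theta(L)\leq o(N)$.
Finally, $\theta(\Phi a)=-\eu{a}{w}=0$. Thus $\Phi a\in\D_\theta$.

\smallskip
\emph{Step 4: $\Phi^jw\geq0$ for all $j\in\mathbb{Z}$.}
For $j\geq0$ this follows from Step~3.
For $j<0$ it is enough to show that the conditions $b\geq0$ and $q(b)=\ext(b,b)=0$ pass from $b$ to $\Phi^{-1}b$.
Choose a pair of modules $X,X'$ in general position, with $[X]=[X']$ and $[X]/k\to b$. Then $\dim\Hom(X,X')=o(k^2)$.
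The modules $X$ and $X'$ have the same injective summands, so these have total dimension $o(k)$.
Hence $[\tau^{-1}X]/k$ and $[\tau^{-1}X']/k$ tend to $\Phi^{-1}b$, and $\dim\Hom(\tau^{-1}X,\tau^{-1}X')=o(k^2)$.
As $q(\Phi^{-1}b)=0$, the dimension of $\Ext^1(\tau^{-1}X,\tau^{-1}X')$ is $o(k^2)$ as well.

\smallskip
\emph{Step 5: $Q$ is not wild.}
Suppose that it is, and let $\rho$ be the spectral radius of $\Phi$.
By Ringel's theorem \cite{Ringel}, $\rho>1$ is a simple eigenvalue and all other eigenvalues have smaller modulus.
The same holds for $\Phi^{-1}$, which is similar to the transpose of $\Phi$.
We also use the Perron-Frobenius theorem for cones \cite{Birkhoff}: a linear map preserving a closed pointed convex cone with non-empty interior has an eigenvector in the cone for its spectral radius.
Applied to the cone generated by the preinjective modules, it gives a non-negative eigenvector for $\rho$.

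No positive eigenvalue other than $\rho^{\pm1}$ has a non-negative eigenvector.
To see this, let $G$ be the matrix of arrows of $Q$, and let $g(p)$ be the spectral radius of the irreducible matrix $pG+(1-p)G^T$, for $0<p<1$.
The equation $\Phi z=\sigma z$ is equivalent to $(\sigma G+G^T)z=(1+\sigma)z$.
If $z\geq0$ is non-zero and $\sigma>0$, this forces $g(\sigma/(1+\sigma))=1$.
The function $g$ is analytic, satisfies $g(p)=g(1-p)$, and is weakly increasing on $(0,1/2]$ by Levinger's theorem, see \cite{Fiedler}.
Since $Q$ is wild, $g(1/2)>1$. So $g(p)=1$ has at most two solutions, and they correspond to $\rho^{\pm1}$.

Let $Y$ be the span of the vectors $\Phi^jw$.
By Step~3, $\eu{w}{\Phi^jw}=0$ for all $j\geq0$. Since $\Phi^{-1}$ is a polynomial in $\Phi$, the Euler form vanishes on $Y$.
By Step~4, the vectors $\Phi^jw$ generate a closed pointed cone, which spans $Y$ and is preserved by $\Phi^{\pm1}$.
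So the largest and the smallest modulus of an eigenvalue of $\Phi|_Y$ are eigenvalues with non-negative eigenvectors, and they lie in $\{\rho,\rho^{-1}\}$.
If they are different, then $Y$ contains the eigenvectors for $\rho$ and $\rho^{-1}$.
These pair non-trivially, because the Euler form is non-degenerate and $\Phi$-invariant and both eigenvalues are simple. This is impossible.
If they are equal, then $Y$ is a line by Ringel's theorem, and $\Phi w=\rho^{\pm1}w$. This contradicts $v(\Phi w)=v(w)>0$.

\smallskip
Since $q(w)=0$, the quiver $Q$ is Euclidean and $w$ is a positive multiple of the null root $\delta$.
There are infinitely many simple regular modules of dimension vector $\delta$.
Their proper non-zero submodules are preprojective, and $\eu{\delta}{-}$ is negative on those. So these modules are $\theta$-stable.
\end{proof}

We can now show Theorem~\ref{thm:phases}.

\begin{proof}[Proof of Theorem~\ref{thm:phases}]
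The hypothesis says that $q(B)\geq0$ for all $Z$-stable modules $B$. We use induction on $n$.
After a translation of the parameter $t$, we may assume that there are stable modules $B_k$ whose slopes are non-zero and tend to $0$. In particular $\theta\neq0$.

If $\theta$ is reduced by a pair $(U,V)$, then so is $x_{\mu(B_k)}$ for large $k$.
By Lemma~\ref{lem:reduction}, these $B_k$ lie in $\W$, and we conclude by applying the induction hypothesis to $\W$.

Otherwise $\theta=\eu{w}{-}$ with $w\geq0$ and $q(w)\leq0$, by Lemma~\ref{lem:irreducible}.
Restrict $Z$ to a connected component of the support of $w$.
There $y_t$ is strictly positive for small $|t|$, so $\ext(y_t,y_t)=0$ by Lemma~\ref{lem:flat}.
Hence $q$ is non-negative on each component of $w$, and therefore zero.
Now Proposition~\ref{prop:euclid} applies.
\end{proof}

In the proof of Theorem~\ref{thm:main} the central charge varies, and in the limit $v$ may vanish on some modules. The next lemma deals with this.

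\begin{lemma}\label{lem:degenerate}
There is no acyclic quiver with a non-zero vector $w$, a non-negative weight $v$ and a number $\eta>0$ such that $q(w)=0$ and the following hold for $\theta=\eu{w}{-}$.
\begin{enumerate}
\item[(a)] For $|t|\leq\eta$ we have $y_t\geq0$ and $\ext(y_t,y_t)=0$.
\item[(b)] For $|t|\leq\eta$ all $x_t$-stable modules are exceptional.
\item[(c)] Every $a\in\D_\theta$ with $v(a)=0$ is a non-negative linear combination of dimension vectors of $\theta$-stable modules.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a counterexample with as few vertices as possible.
Since $y_t\geq0$ for both signs of $t$, the vector $y_t$ vanishes wherever $w$ does.
All hypotheses then pass to a connected component of the support of $w$. So $Q$ is connected and $w$ is strictly positive.
By (b) and Proposition~\ref{prop:euclid}, $v$ vanishes on a non-zero vector of $\D_\theta$.
By (c) there is a $\theta$-stable module $S$ with $v(S)=0$. It is $x_t$-stable for all $t$, and it is exceptional by (b).

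Let $\W$ be the category of modules $M$ with $\Hom(M,S)=0=\Ext^1(M,S)$.
It is the module category of an acyclic quiver with $n-1$ vertices \cite{GL, Schofield91}, and its classes span the hyperplane $\eu{-}{S}=0$.
We show that the restrictions of $\theta$ and $v$ to $\W$ satisfy (a), (b) and (c), which contradicts minimality.

(a) The vector $y_t$ lies in the rational polyhedral cone
\[\{y\geq0:\ \eu{y}{S}=0\ \text{ and }\ \eu{y}{L}\leq0\text{ for all }L\subset S\}.\]
For an integer vector $y$ in this cone, \eqref{eq:schofield} gives $\ext(y,[S])=0$. So the modules of dimension vector $y$ that lie in $\W$ form a dense open set.
By continuity, $y_t$ is a non-negative combination of the simple objects of $\W$, and $\ext(y_t,y_t)$ has the same value in $\W$.

For the other two conditions we use universal extensions.
If $\Hom(X,S)=0$, let
\[0\to S^m\to\overline{X}\to X\to0,\qquad m=\dim\Ext^1(X,S),\]
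be the universal extension. Then $\overline{X}\in\W$.
If $X$ is a quotient of some $R\in\W$, then the projection lifts to a map $R\to\overline{X}$.
Its image $X'$ lies in $\W$, and its cokernel is a quotient of $S^m$. Hence
\begin{equation}\label{eq:lift}
x_t(X')\leq x_t(\overline{X})=x_t(X).
\end{equation}

(b) Let $R$ be $x_t$-stable in $\W$. By \eqref{eq:lift} it is an $x_t$-semistable module.
So it has an $x_t$-stable quotient $X$, which is exceptional and not isomorphic to $S$.
The lift $R\to\overline{X}$ is non-zero, so $R$ is a composition factor of $\overline{X}$ in the category of $x_t$-semistable objects of $\W$.
For given $[R]$ there are finitely many possible $X$, and hence finitely many possible $R$. Thus $R$ is exceptional.

(c) By \eqref{eq:lift}, the cone $\D_\theta$ formed in $\W$ is contained in the one formed for $Q$.
If $a$ lies in the former and $v(a)=0$, then $a=c[S]+\sum c_i[X_i]$ with $c_i\geq0$ and $\theta$-stable modules $X_i\not\cong S$.
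The difference $a-\sum c_i[\overline{X}_i]$ is a multiple of $[S]$ and is annihilated by $\eu{-}{S}$, so it is zero.
The modules $\overline{X}_i$ are $\theta$-semistable in $\W$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $n$, the case $n=1$ being trivial.
Suppose that there are real central charges $Z_k=-\theta_k+iv_k$ and $Z_k$-stable modules $B_k$ with $|B_k|\to\infty$.
Adding a multiple of $v_k$ to $\theta_k$, or rescaling either weight by a positive number, does not change the stable modules.
So we may assume that $B_k$ is $\theta_k$-stable. Then $\theta_k\neq0$ for large $k$, since $B_k$ is not simple.
We may therefore also assume that $\theta_k\to\theta$ and $v_k\to v$, where $\theta$ and $v$ are non-zero and $v$ is non-negative.

Suppose that a pair $(U,V)$ reduces $\theta$. Then it reduces $\theta_k$ for large $k$.
By Lemma~\ref{lem:reduction}, the restriction of $Z_k$ to $\W$ is real and $B_k$ is a stable object of $\W$.
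By induction the length of $B_k$ in $\W$ is bounded, which is a contradiction.

So $\theta=\eu{w}{-}$ is not reducible, and $w\geq0$ and $q(w)\leq0$ by Lemma~\ref{lem:irreducible}.
We restrict all weights to the full subquiver $Q'$ on the support of $w$. The restrictions of the $Z_k$ are still real.
We check the hypotheses of Lemma~\ref{lem:degenerate} for $Q'$.

On $Q'$ the vector $y_t$ is strictly positive for $|t|\leq\eta$, if $\eta$ is small.
Applying Lemma~\ref{lem:flat} to $Z_k$ and letting $k\to\infty$ gives (a). In particular $q(w)\geq0$, so $q(w)=0$.

Let $R$ be a non-zero module with $x_t(R)=0$, and let $r_k$ be its slope for $Z_k$.
Then $(r_k-t)v_k(R)\to0$. Since $0\leq v_k(L)\leq v_k(R)$ for all $L\subset R$, we have
\begin{equation}\label{eq:limit}
(\theta_k+r_kv_k)(L)\to x_t(L)\qquad\text{for all }L\subset R.
\end{equation}
Hence an $x_t$-stable module is $Z_k$-stable for large $k$, and so it is exceptional. This is (b).

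For (c), let $Q''$ be the full subquiver of $Q'$ on the vertices at which $v$ vanishes. It has fewer than $n$ vertices, because $v\neq0$.
By induction, only finitely many modules supported on $Q''$ are stable for some $Z_k$.
Passing to a subsequence, we may assume that the set $\mathcal{B}$ of $Z_k$-stable modules supported on $Q''$ does not depend on $k$, and that the same is true of the sign of $\theta_k$ on each of them.

Let $a\in\D_\theta$ with $v(a)=0$, and take $A$, $N$ and $\varepsilon$ as in the definition of $\D_\theta$.
The largest submodule of $A$ supported on $Q''$ has codimension $O(\varepsilon N)$, so we may assume that $A$ is supported on $Q''$.
Take a $Z_k$-filtration of $A$, and let $L\subset A$ be the term made up of the factors with $\theta_k\geq0$.
The weight $\theta$ is non-negative on the factors of $L$ and non-positive on those of $A/L$.
Moreover $\theta(L)\leq O(\varepsilon N)$ and $\theta(A/L)\geq-O(\varepsilon N)$.
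As $\mathcal{B}$ is finite, only $O(\varepsilon N)$ factors have non-zero $\theta$-weight.
Letting $\varepsilon\to0$, we find that $a$ lies in the cone generated by the modules $B\in\mathcal{B}$ with $\theta(B)=0$.
These modules are $\theta$-semistable by \eqref{eq:limit}, which proves (c).

This contradicts Lemma~\ref{lem:degenerate}, and the theorem follows.
\end{proof}

\end{document}
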